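\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,geometry,hyperref}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diver}{div}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}
\setlist[enumerate]{label={\rm(\roman*)}}

\title{Universality and complexity of the equilibria of a stationary mean field game system}
\author{Claude}
\date{Autonomous unpublished manuscript}

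\begin{document}
\maketitle

\begin{abstract}
We study a stationary second order mean field game with quadratic Hamiltonian and local coupling $f$. If $f$ is nondecreasing, the equilibrium is unique. We prove that every other smooth coupling, subject to a condition at infinity, is universal in dimension $d\ge2$. By changing only the size of the torus and the initial density, the set of all equilibria can be put in bijection with the critical points of an arbitrarily small perturbation of any smooth function on a ball, in any number of variables, whose gradient points outwards. Stable equilibria correspond to nondegenerate critical points. For $d\ge3$ and each such rational coupling, we deduce that deciding whether there are several equilibria is NP-hard and that computing one is CLS-hard. For couplings depending also on the position, the latter holds already at inverse polynomial accuracy.
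\end{abstract}

\section{Introduction}

The theory of mean field games (MFG), due to Lasry-Lions \cite{LL} and Huang-Malham\'e-Caines \cite{HMC}, describes Nash equilibria in large populations of identical agents.

Most of its numerical analysis relies on the Lasry-Lions monotonicity condition, which gives uniqueness. Some failure of monotonicity can be tolerated \cite{CP,BM,CDLM}, but there are many examples with several equilibria \cite{BC,BF,CV}. Briani and Cardaliaguet \cite{BC} singled out the \emph{stable} equilibria, at which the linearized system has a trivial kernel. Berry, Ley and Silva \cite{BLS} proved that these persist under perturbations, are approximated by finite elements, and attract Newton's method. Such results concern a neighborhood of one equilibrium, and they leave two global questions open. What can the set of equilibria look like without monotonicity? Can one of its points be computed efficiently without a good initial guess?

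We address both questions for the system studied in \cite{BLS}, which comes from \cite[Chapter 7]{BFY}:
\begin{equation}\label{eq:mfg}
\begin{cases}
-\Delta u+\frac12|Du|^2+\lambda u=f(m) & \text{in }\TT^d_L,\\
-\Delta m-\diver(mDu)+\lambda m=\lambda m_0 & \text{in }\TT^d_L.
\end{cases}
\end{equation}
Here $\TT^d_L=(\RR/L\ZZ)^d$, $\lambda>0$, and $m_0$ is smooth and positive. We do not normalize the mean $\bar m$ of $m_0$. On the unit torus and for probability densities, \eqref{eq:mfg} is the system with discount factor $\lambda L^2$ and coupling $L^2f(\bar m\,\cdot)$. Our assumption on the coupling is the following.
\begin{itemize}
\item[\bf(H)] $f\in C^\infty([0,\infty))$, and either $f$ is nondecreasing near $+\infty$, or $f$ is bounded and $m^{3/2}f'(m)\to0$ as $m\to\infty$.
\end{itemize}

Our main result is that every coupling in this class which is not nondecreasing is universal. For such a coupling, choose
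\begin{equation}\label{eq:star}
m_*\in\operatorname*{argmax}_{m>0}\big(-m^{3/2}f'(m)\big),\qquad \lambda_*=-\tfrac14m_*f'(m_*)>0 .
\end{equation}
Uniqueness holds as long as $\lambda\sqrt{\min m_0}>\lambda_*\sqrt{m_*}$ (Proposition \ref{prop:unique} below). At $\lambda=\lambda_*$ and $m_0\equiv m_*$ the equilibrium is still unique, but the kernel of the linearized system is a whole eigenspace of the Laplacian. Uniqueness at this point lets us control \emph{all} the equilibria of nearby games, while the large kernel leaves room to encode any coercive quartic polynomial in the Fourier coefficients of $m_0$ (Theorem \ref{thm:quartic} below). This has three applications.

The first is the universality theorem (Theorem \ref{thm:universal} below). Let $d\ge2$, and let $\Phi$ be a smooth function on a ball of $\RR^n$ whose gradient points outwards on the boundary. Then there are $L$ and $m_0$ for which the equilibria of \eqref{eq:mfg} with $\lambda=\lambda_*$ are in bijection with the critical points of a function arbitrarily close to $\Phi$. This is in the spirit of the universality results for excess demand functions \cite{De} and for finite games \cite{Da}. For PDEs, the closest works are those of Pol\'a\v cik \cite{Po}, Dancer-Pol\'a\v cik \cite{DP} and Vakulenko \cite{Va}, who realize jets and vector fields on invariant manifolds of parabolic equations. We borrow from them the use of independent eigenfunctions and of approximation by ridge functions. Here, however, the nonlinearity is given in advance, only a source term and the period vary, and the conclusion describes the entire solution set. The last point is what allows lower bounds for the problem of finding \emph{any} equilibrium.

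The second application concerns uniqueness criteria. For $d\ge3$ and each fixed non-monotone rational coupling satisfying (H), it is NP-hard to decide from $L$ and $m_0$ whether there are several equilibria (Theorem \ref{thm:np} below).

In the third, we show under the same assumptions that computing an equilibrium to a prescribed number of digits is hard for the class $\mathrm{CLS}=\mathrm{PPAD}\cap\mathrm{PLS}$ \cite{FGHS1} (Theorem \ref{thm:cls} below). If the coupling may depend on $x$, more is true: no method reaches an error $\eps$ at a cost polynomial in $L$, $1/\eps$ and the length of the data, unless all of CLS can be solved in polynomial time (Theorem \ref{thm:fptas} below). Yardim, Goldman and He \cite{YGH} proved PPAD-completeness for discrete MFG whose dynamics and rewards are part of the input. Our results concern a potential game and a PDE in fixed dimension. They rest on the hardness of quadratic programming, due to Fearnley, Goldberg, Hollender and Savani \cite{FGHS2}.

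These are worst-case statements, and the equilibria in Theorems \ref{thm:universal}, \ref{thm:np} and \ref{thm:cls} are close to a constant. We do not treat the couplings $-m^\alpha$, which violate (H), nor the complexity in dimension two.

Section \ref{sec:mfg} identifies the uniqueness threshold and gives estimates near it. Section \ref{sec:reform} reduces the system to a finite-dimensional problem, and Section \ref{sec:quartic} realizes quartic polynomials. The applications are in Section \ref{sec:appl}. The appendices contain the proofs of the a priori estimate and of two lemmata.

\paragraph{Notations} We write $\TT^d=\TT^d_{2\pi}$, $\av{g}$ for the mean of $g$ over $\TT^d$, and $\|g\|=\av{g^2}^{1/2}$. The letters $C,c$ denote positive constants, also used as exponents, which may change from line to line. They depend only on $f$, $d$ and the number of derivatives being estimated. In finite-dimensional spaces, derivatives are measured in Euclidean operator norms.

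\section{The mean field game system}\label{sec:mfg}

An \emph{equilibrium} is a $C^2$ solution to \eqref{eq:mfg} with $m\ge0$. It is smooth, and $m>0$ because $m_0>0$.

\begin{defi}[Stable equilibria, \cite{BC,BLS}]
An equilibrium is \emph{stable} if the linearization of \eqref{eq:mfg} at it has no nonzero classical solution.
\end{defi}

\subsection{Time reversal and uniqueness}

The next change of unknown is the logarithmic form of one used by Gu\'eant \cite{Gu}. It reverses the sign of the diffusion.

\begin{lem}\label{lem:reversal}
Let $m>0$ and $v=u+2\log m$. Then $(u,m)$ solves \eqref{eq:mfg} if and only if
\begin{equation}\label{eq:rev}
\begin{cases}
\Delta v+\frac12|Dv|^2+\lambda v=g(x,m):=f(m)+2\lambda\big(\log m+1-\frac{m_0(x)}{m}\big),\\
\Delta m-\diver(mDv)+\lambda m=\lambda m_0 .
\end{cases}
\end{equation}
At a solution, the linearizations of the two systems have isomorphic kernels.
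\end{lem}

\begin{proof}
Let $\mathcal R_1,\mathcal R_2$ be the differences between the left and right sides in \eqref{eq:mfg}, and $\mathcal R_1',\mathcal R_2'$ those in \eqref{eq:rev}. Since $Du=Dv-2Dm/m$,
\[
-\Delta u+\tfrac12|Du|^2=-\Delta v+\tfrac12|Dv|^2+\tfrac2m(\Delta m-Dv\cdot Dm).
\]
It follows that $\mathcal R_2=\mathcal R_2'$ and $\mathcal R_1=\mathcal R_1'+2\mathcal R_2'/m$, which gives both claims.
\end{proof}

\begin{prop}\label{prop:unique}
If $m^{3/2}f'(m)>-4\lambda\sqrt{\min m_0}$ for all $m>0$, then \eqref{eq:mfg} has at most one equilibrium, and it is stable.
\end{prop}

\begin{proof}
We have $\partial_mg=f'+2\lambda/m+2\lambda m_0/m^2\ge f'+4\lambda\sqrt{m_0}\,m^{-3/2}>0$. The Lasry-Lions argument applies to \eqref{eq:rev}, since $\Delta+\lambda$ is symmetric. For two solutions, test the difference of the first equations with $m_1-m_2$ and that of the second with $v_1-v_2$. This gives
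\[
\int\tfrac12(m_1+m_2)|Dv_1-Dv_2|^2+(g(x,m_1)-g(x,m_2))(m_1-m_2)\,dx=0 .
\]
Hence $m_1=m_2$ and $Dv_1=Dv_2$, and the first equation gives $v_1=v_2$. For a solution $(\dot v,\dot m)$ of the linearized system, the same computation gives $\int m|D\dot v|^2+\partial_mg\,\dot m^2\,dx=0$, and we conclude likewise.
\end{proof}

\subsection{The system near the threshold}

From now on $f$ satisfies (H) and is not nondecreasing, so that the maximum in \eqref{eq:star} is attained and positive. Given an odd integer $R\ge3$ and $\mu\in C^\infty(\TT^d)$ with $|\mu|\le1/2$, \emph{the game $(R,\mu)$} is \eqref{eq:mfg} with
\[
\lambda=\lambda_*,\qquad L=2\pi\sqrt{R/\lambda_*},\qquad m_0(x)=m_*\big(1+\mu(2\pi x/L)\big).
\]
Rescale the torus to $\TT^d$, divide $m$ by $m_*$ and subtract $f(m_*)/\lambda_*$ from $u$. With $\hat f(m)=(f(m_*m)-f(m_*))/\lambda_*$, the game becomes
\begin{equation}\label{eq:scaled}
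-\tfrac1R\Delta u+\tfrac1{2R}|Du|^2+u=\hat f(m),\qquad
-\tfrac1R\Delta m-\tfrac1R\diver(mDu)+m=1+\mu .
\end{equation}
We use these variables in the rest of the paper. Set $A=I+\Delta/R$. By Lemma \ref{lem:reversal}, \eqref{eq:scaled} is equivalent to
\begin{equation}\label{eq:main}
\begin{cases}
Av+\frac1{2R}|Dv|^2=\gamma(m)-2\mu/m,\\
Am-\frac1R\diver(mDv)=1+\mu,
\end{cases}
\qquad \gamma(m):=\hat f(m)+2\log m+2-\frac2m .
\end{equation}
By \eqref{eq:star}, $\hat f'(m)\ge-4m^{-3/2}$, with equality at $m=1$. Therefore
\begin{equation}\label{eq:gamma}
\gamma'(m)\ge\frac{2(\sqrt m-1)^2}{m^2},\qquad \gamma(m)=\beta(m-1)^3+O(|m-1|^4)\quad\text{with }\beta\ge\tfrac16 .
\end{equation}

\begin{ex}
Every rational function which is bounded below and has no pole in $[0,\infty)$ satisfies (H). For $f(m)=64/(3+9m)$ one finds $m_*=\lambda_*=1$.
\end{ex}

Fix an integer $s>d/2$. The next estimate, proved in Appendix \ref{app:apriori}, is what makes our results global.

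\begin{prop}[Localization of all equilibria]\label{prop:apriori}
If $\|\mu\|_{C^{s+3}}\le R^{-C}$, then every equilibrium of the game $(R,\mu)$ satisfies
\[
\|v\|_{H^{s+2}}+\|m-1\|_{H^{s+2}}\le R^C\|\mu\|_{L^\infty}^c .
\]
\end{prop}

\section{Reformulation of the MFG system}\label{sec:reform}

Let $\Gamma(m)=\int_1^m\gamma$. System \eqref{eq:main} reads $\partial_m\cL=\partial_v\cL=0$, where
\[
\cL(v,m;\mu)=\Big\langle\Gamma(m)-2\mu\log m-(m-1)Av-\tfrac{m}{2R}|Dv|^2+\mu v\Big\rangle .
\]
The kernel of $A$ is
\[
E=\operatorname{span}\{\cos(k\cdot x),\ \sin(k\cdot x):k\in\ZZ^d,\ |k|^2=R\}.
\]
Let $\Pi$ be the orthogonal projection on $E$, and write $m=1+e+\xi$ with $e\in E$ and $\Pi\xi=0$. On $E$, each Sobolev or $C^\ell$ norm is equivalent to $\|\cdot\|$ up to a factor $R^C$. We apply the Lyapunov-Schmidt method and keep track of the dependence on $R$.

\begin{prop}[Reduction]\label{prop:LS}
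There are $C_1<C_2$ and a smooth function $\cJ(e;\mu)$, defined for $\|e\|,\|\mu\|_{H^s}<R^{-C_1}$, whose derivatives of any fixed order are bounded by $R^C$, with the following property. If $\|\mu\|_{C^{s+3}}\le R^{-C_2}$, then $(u,m)\mapsto\Pi m$ is a bijection from the equilibria of the game $(R,\mu)$ onto the critical points of $\cJ(\cdot\,;\mu)$. An equilibrium is stable if and only if its image is nondegenerate.
\end{prop}

\begin{proof}
Consider the equations
\begin{equation}\label{eq:range}
\partial_v\cL=0,\qquad (I-\Pi)\partial_m\cL=0
\end{equation}
for $(v,\xi)\in H^{s+2}\times(H^{s+2}\cap E^\perp)$. Since $H^s$ is an algebra, their left sides define a smooth map into $H^s\times(H^s\cap E^\perp)$. Its derivatives are bounded independently of $R$ when $(v,m-1,\mu)$ lies in a fixed small ball of $H^{s+2}\times H^{s+2}\times H^s$. Its differential in $(v,\xi)$ at the origin is
\[
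(v,\xi)\mapsto(-A\xi+\Delta v/R,\ -Av).
\]
The second component determines $(I-\Pi)v$, the projection of the first on $E$ is $-\Pi v$, and the rest of the first determines $\xi$. Since $|R-|k|^2|\ge1$ for the frequencies of $E^\perp$, this differential has an inverse of norm at most $R^C$.

By the contraction principle, \eqref{eq:range} has exactly one solution $(v,\xi)(e;\mu)$ in a ball of radius $R^{-C_0}$ when $\|e\|,\|\mu\|_{H^s}<R^{-C_1}$. Implicit differentiation bounds its derivatives by powers of $R$. Set $\cJ(e;\mu)=\cL(v,1+e+\xi;\mu)$. Then $D_e\cJ=\Pi\partial_m\cL$, so the critical points of $\cJ$ correspond to the solutions of \eqref{eq:main} in these balls. By Proposition \ref{prop:apriori}, there is no other equilibrium if $C_2$ is large. Finally, $(\dot v,\dot e+\dot\xi)$ solves the linearized system if and only if $(\dot v,\dot\xi)=D_e(v,\xi)\dot e$ and $D_e^2\cJ\,\dot e=0$.
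\end{proof}

Let $\cM$ be the Fourier multiplier with symbol
\[
\cM(k)=\beta\frac{\sigma+1}{(\sigma-1)^2}-\frac23\quad\text{if }\sigma:=\frac{|k|^2}{R}\ne1,\qquad\cM(k)=-\frac23\quad\text{if }\sigma=1 .
\]

\begin{prop}[Expansion]\label{prop:taylor}
The function $\cJ$ is invariant under simultaneous translations of $e$ and $\mu$. As $e\to0$,
\[
\cJ(e;0)=\tfrac\beta4\av{e^4}+O(\|e\|^5),\qquad
D_\mu\cJ(e;0)\mu=\big\langle\mu\,(-2e+e^2+\cM(e^3))\big\rangle+O(\|e\|^4).
\]
\end{prop}

\begin{proof}
The invariance follows from uniqueness in \eqref{eq:range}. Let $\mu=0$. By \eqref{eq:gamma}, $v$ and $\xi$ are $O(\|e\|^3)$, which gives the first expansion. Their cubic parts satisfy $Av_3=\beta(I-\Pi)e^3$ and $A\xi_3=\Delta v_3/R$, and in particular $\Pi v_3=0$. At frequencies with $\sigma\ne1$, they are thus obtained from $e^3$ by the multipliers $\beta/(1-\sigma)$ and $-\beta\sigma/(1-\sigma)^2$. By \eqref{eq:range}, $D_\mu\cJ=\partial_\mu\cL$, and
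\[
\partial_\mu\cL=v-2\log(1+e+\xi)=-2e+e^2-\tfrac23e^3+v_3-2\xi_3+O(\|e\|^4).\qedhere
\]
\end{proof}

\section{Realization of quartic polynomials}\label{sec:quartic}

The quartic term of $\cJ$ is imposed on us. We first show that $\mu$ controls enough terms of lower degree, and then that these terms suffice to simulate any other quartic.

\subsection{Choice of the frequencies}

\begin{lem}\label{lem:freq}
Let $d\ge2$ and $n\ge1$. There are an odd $R\ge3$ and vectors $k_1,\dots,k_n\in\ZZ^d$ with positive coordinates and $|k_j|^2=R$, such that $\sum c_jk_j\ne0$ for all integers $c_j$ with $0<\sum|c_j|\le8$. If $d\ge3$, one can take $R\le(2n)^C$ and find these vectors in polynomial time.
\end{lem}

\begin{proof}
Choose the vectors one at a time. At each step at most $8(2n+1)^7$ vectors are excluded, so it is enough that the sphere contain more admissible points than this. For $d=2$, the integer $5^j$ has $4(j+1)$ representations as a sum of two squares, at least $j$ of them with positive entries. For $d\ge3$ and $X$ even, half of the points of $\{1,\dots,X\}^d$ have an odd squared norm. Hence some odd $R\le dX^2$ is attained at least $X/d$ times.
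\end{proof}

For $y\in\RR^n$, set $e_y=\sum_jy_j\cos(k_j\cdot x)$. Let $W=\{e_y:y\in\RR^n\}$, and let $W^\perp$ be its orthogonal complement in $E$. Expanding in exponentials and using Lemma \ref{lem:freq}, we find
\begin{equation}\label{eq:Q}
\av{e_y^4}=\tfrac38Q(y),\qquad Q(y):=\sum_iy_i^4+4\sum_{i<j}y_i^2y_j^2,
\end{equation}
and, if $k=\sum c_jk_j$ with $p=\sum|c_j|\le4$,
\begin{equation}\label{eq:monomial}
\av{\cos(k\cdot x)\,e_y^p}=\frac{p!}{2^p}\prod_j\frac{y_j^{|c_j|}}{|c_j|!}.
\end{equation}

\begin{lem}\label{lem:control}
\begin{enumerate}
\item Let $\chi=1-2\sum_j\cos(2k_j\cdot x)$. If $w\in W^\perp$, then $\av{\chi(e_y+w)^2}=\av{\chi w^2}\in[\|w\|^2,2\|w\|^2]$.
\item Every cubic form in $y$ without monomials $y_j^3$ equals $\av{\mu_1\cM(e_y^3)}$ for a trigonometric polynomial $\mu_1\perp E$ with frequencies of the form $\pm k_i\pm k_j\pm k_l$. The coefficients of $\mu_1$ are at most $CR$ times those of the form.
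\end{enumerate}
\end{lem}

\begin{proof}
(i) Two points of the sphere $|k|^2=R$ have sum $2k_j$ only if both equal $k_j$. Hence $\av{\cos(2k_j\cdot x)e^2}=(a_j^2-b_j^2)/4$, where $a_j,b_j$ are the coefficients of $\cos(k_j\cdot x)$ and $\sin(k_j\cdot x)$ in $e\in E$. So $\av{\chi e^2}=\|e\|^2-\frac12\sum a_j^2+\frac12\sum b_j^2$.

(ii) Consider $y_iy_jy_l$ with $l\notin\{i,j\}$. By \eqref{eq:monomial}, this monomial is isolated by each of the frequencies $k_i\pm k_j\pm k_l$ if $i\ne j$, and $2k_i\pm k_l$ if $i=j$. The scalar products of distinct vectors among the $k_j$ lie in $(0,R)$. The choice with only plus signs therefore has strictly the largest $\sigma=|k|^2/R$. Some other choice also has $\sigma>1$. This is clear if $i=j$, and otherwise the three other values have mean $3-\frac2{3R}(k_i\cdot k_j+k_i\cdot k_l+k_j\cdot k_l)>1$. We have found two values of $\sigma$ in $(1,9]$ at distance at least $1/R$. On this interval the derivative of $(\sigma+1)/(\sigma-1)^2$ is at most $-c$, so $|\cM(k)|\ge c/R$ for one of the two frequencies.
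\end{proof}

\subsection{The realization theorem}

\begin{defi}
Let $N\ge3$ be an integer. An \emph{$N$-quartic} is a polynomial $P$ of degree four on $\RR^n$, with $n\le N$, whose coefficients are bounded by $N$ and whose homogeneous part of degree four is at least $|a|^4/N$.
\end{defi}

An $N$-quartic satisfies
\begin{equation}\label{eq:euler}
a\cdot DP(a)\ge|a|^4/N-N^C .
\end{equation}

\begin{lem}\label{lem:algebra}
Let $P$ be an $N$-quartic. There are $\theta\in[N^{-C},1]$, $\rho\in[N,N^C]$, a symmetric matrix $S$ with $\frac12I\le S\le\frac32I$, and a quadratic polynomial map $h\colon\RR^n\to\RR^{n(n+1)/2}$ with $h(0)=0$ and coefficients bounded by $N^C$, such that for all $t\in(0,1]$ the polynomial
\[
P_t(a,z)=\theta P(a)+(z-h(a))\cdot S(z-h(a))+4t^2|a|^2|z|^2+t^4Q(z)
\]
has the following properties.
\begin{enumerate}
\item With $y=(ta,t^2z)$, one has $t^4P_t(a,z)=Q(y)+p_t(y)$, where $p_t$ has degree at most three, no monomial $y_j^3$, and coefficients bounded by $N^C$.
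\item If $|DP_t(a,z)|\le1$, then $|a|+|z-h(a)|\le\rho$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $X(a)$ be the vector with entries $a_i^2$ and $2a_ia_j$ for $i<j$, so that $Q(a)=|X(a)|^2$. Up to terms of degree at most two, $P=X\cdot M_4X+X\cdot M_3a$, with $M_4$ symmetric. Choose $\theta$ with $\theta|M_4|\le1/2$, and set
\[
S=I-\theta M_4,\qquad T=-\tfrac\theta2S^{-1}M_3,\qquad h(a)=X(a)+Ta .
\]
Up to terms of degree at most two,
\[
P_t=Q(a)-2z\cdot SX(a)+4t^2|a|^2|z|^2+t^4Q(z).
\]
Since $Q(y',y'')=Q(y')+4|y'|^2|y''|^2+Q(y'')$, (i) holds, and the cubic part of $p_t$ is $-2y''\cdot SX(y')$. The terms of degree at most two are multiplied by nonnegative powers of $t$.

Let $b=z-h(a)$ and $Z=a\cdot D_a+2z\cdot D_z$. Then $Zb=2b+Ta$, and $Z$ multiplies each of the last two terms of $P_t$ by a positive number. By \eqref{eq:euler},
\[
ZP_t\ge\theta\,a\cdot DP(a)+3b\cdot Sb-Ta\cdot STa\ge N^{-C}(|a|^4+|b|^2)-N^C .
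\]
Hence $ZP_t\ge N^{-C}(|a|^2+|z|^2)-N^C$. As $ZP_t\le2(|a|+|z|)|DP_t|$, (ii) follows.
\end{proof}

\begin{thm}[Realization of quartics]\label{thm:quartic}
Let $d\ge2$ and $n\ge1$. There is an odd $R$, with $R\le(2n)^C$ if $d\ge3$, such that the following holds. For every $N\ge R$ and every $N$-quartic $P$ on $\RR^n$, there are a quadratic form $q\ge c|\cdot|^2$ on a Euclidean space $Y$, and a closed ball $\mathbb B\subset\RR^n\times Y$ centered at $0$ with radius at least $N$, with this property. For all $\ell\ge2$ and $\delta\in(0,1)$, there are a trigonometric polynomial $\mu$ with rational coefficients, a number $\kappa\ge(\delta/N)^C$ and $\Psi\in C^\infty(\mathbb B)$ such that
\begin{enumerate}
\item $\|\mu\|_{C^\ell}\le\delta$ and $\|\Psi(a,\zeta)-P(a)-q(\zeta)\|_{C^\ell(\mathbb B)}\le\delta$;
\item the equilibria of the game $(R,\mu)$ are in bijection with the critical points $(a,\zeta)$ of $\Psi$, the stable ones corresponding to the nondegenerate ones;
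\item under this bijection, $a_j=\kappa^{-1}\av{m\cos(k_j\cdot x)}$ for $j\le n$, where $|k_j|^2=R$.
\end{enumerate}
If $d\ge3$, $\ell=2$, $\beta$ is algebraic and $P,\delta$ are rational, then $R$, the $k_j$, $\mu$ and $\kappa$ can be computed in time polynomial in the binary length of $P,N,\delta$. The numerators and denominators in $\mu$ are at most $(N/\delta)^C$.
\end{thm}

\begin{proof}
We may assume $P(0)=0$. Apply Lemma \ref{lem:freq} with $n+n(n+1)/2$ frequencies, and Lemma \ref{lem:algebra} to $P$. Set $\beta'=3\beta/32$. We use three small parameters $t$, $1/K$ and $r$. They are chosen in this order, as sufficiently high powers of $1/\lceil N/\delta\rceil$.

\emph{Step 1: choice of $\mu$.} Let $\mu^r=r\mu_1+r^2\mu_2+r^3\mu_3$. We require that $\mu_1\perp E$ and that, under translation by $(\pi,\dots,\pi)$, the functions $\mu_1,\mu_3$ change sign while $\mu_2$ is invariant. This translation changes the sign of every $e\in E$, because $R$ is odd. Hence
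\[
F(e,r):=\cJ(e;\mu^r)-\cJ(0;\mu^r)
\]
satisfies $F(-e,-r)=F(e,r)$, and its Taylor series has no terms of odd degree. By Proposition \ref{prop:taylor}, its part of degree two is $-2r\av{\mu_1e}=0$, and its part of degree four is $r^4H(e/r)$, where
\[
H(e)=\tfrac\beta4\av{e^4}+\av{\mu_1\cM(e^3)}+\big(\av{\mu_2e^2}+B_2(e)\big)+\big(-2\av{\mu_3e}+B_1(e)\big).
\]
Here $B_2$ is a quadratic form depending only on $\mu_1$, and $B_1$ is a linear form depending only on $\mu_1,\mu_2$. They come from $D^2_\mu\cJ$ and $D^3_\mu\cJ$.

This structure is triangular. First choose $\mu_1$ by Lemma \ref{lem:control}(ii), so that the cubic part of $H(e_y)$ is that of $\beta'p_t(y)$. Next let $\mu_2=\mu_2'+K\chi$. By \eqref{eq:monomial}, we can choose $\mu_2'$ with frequencies $\pm(k_i+k_j)$ so that the quadratic parts also agree. Finally choose $\mu_3\in E$ so that the linear part of $H(e_y+w)$ is that of $\beta'p_t(y)$, for all $w\in W^\perp$. The required symmetries hold, and by \eqref{eq:Q}
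\begin{equation}\label{eq:H}
H(e)=H^0(e)+K\av{\chi e^2},\qquad H^0(e_y)=\beta't^4P_t(a,z)\quad\text{for }y=(ta,t^2z).
\end{equation}
The polynomial $H^0$ does not depend on $K$. Its coefficients are bounded by $N^C$, and its leading part is $\frac\beta4\av{e^4}$.

Let $\mu$ be obtained by rounding the coefficients of $\mu^r$ to rational numbers, with an error at most $r^5$ in $C^{s+\ell+3}$. For small $r$, we have $\|\mu\|_{C^\ell}\le\delta$ and Proposition \ref{prop:LS} applies. Through $e=\Pi m/r$, the equilibria correspond to the critical points of
\[
H_r(e):=r^{-4}\big(\cJ(re;\mu)-\cJ(0;\mu^r)\big).
\]
Taylor's formula gives, on the whole domain of $H_r$,
\begin{equation}\label{eq:remainder}
|D^j(H_r-H)(e)|\le(NK)^Cr\,(1+\|e\|)^{\max(5-j,0)},\qquad 0\le j\le\ell .
\end{equation}

\emph{Step 2: location of the equilibria.} Let $e=e_y+w$ correspond to an equilibrium. Proposition \ref{prop:apriori} gives $r(1+\|e\|)\le(NK)^Cr^c$. By \eqref{eq:remainder},
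\begin{equation}\label{eq:almost}
|DH(e)|\le\eta(1+\|e\|)^3,\qquad\eta:=(NK)^Cr^c .
\end{equation}
On the other hand, $e\cdot DH(e)\ge e\cdot DH^0(e)\ge\beta\|e\|^4-N^C(1+\|e\|)^3$. For $\eta\le\beta/32$ we deduce $\|e\|\le N^C$, independently of $K$. The component of \eqref{eq:almost} in $W^\perp$ and Lemma \ref{lem:control}(i) then give $\|w\|\le N^C/K$. The component in $W$ and \eqref{eq:H} give
\[
|DP_t(a,z)|\le N^Ct^{-4}(\eta+1/K)\le1 .
\]
Set $b=z-h(a)$ and $w'=t^{-2}K^{1/2}w$. By Lemma \ref{lem:algebra}(ii), $|a|+|b|\le\rho$. Moreover $\|w'\|\le1$ for large $K$.

\emph{Step 3: conclusion.} Let $\zeta=(b,w')$ and let $\mathbb B$ be the ball of radius $2\rho$. The map $(a,\zeta)\mapsto e$ is a diffeomorphism onto $E$. Define $\Psi(a,\zeta)=(\beta'\theta t^4)^{-1}H_r(e)$ on $\mathbb B$. By Step 2, every equilibrium corresponds to an interior point of $\mathbb B$. This proves (ii), and (iii) holds with $\kappa=rt/2$. Let
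\[
q(\zeta)=\theta^{-1}b\cdot Sb+(\beta'\theta)^{-1}\av{\chi\,w'^2}.
\]
By \eqref{eq:H} and \eqref{eq:remainder},
\[
\|\Psi-P-q\|_{C^\ell(\mathbb B)}\le N^Ct^2+N^Ct^{-2}K^{-1/2}+(NK)^Ct^{-4}r\le\delta .
\]

For the last assertion, only the computation of $B_1$ and $B_2$ needs comment. One solves \eqref{eq:range} in powers of $(e,r)$ up to order three and inserts the result in $\cL$. This takes a bounded number of products and Fourier multipliers. They act on polynomials of bounded degree in $\dim E+1\le R^C$ variables, whose coefficients are trigonometric polynomials of degree $O(\sqrt R)$. Since $f$ enters only through $\beta$, the computation is exact in the fixed number field $\mathbb Q(\beta)$.
\end{proof}

\section{Applications}\label{sec:appl}

Quartic polynomials can produce high powers through repeated squaring. For $J\ge1$, $K\ge1$, $\tau\in\CC$ and $z\in\CC^J$, set
\[
\cC(\tau,z)=K|z_1-\tau|^2+K\sum_{j=2}^J|z_j-z_{j-1}^2|^2+|z_J|^4,\qquad\phi(\tau)=\min_z\cC(\tau,z).
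\]
We identify $\CC$ with $\RR^2$. The next two lemmata are proved in Appendix \ref{app:lemmas}.

\begin{lem}\label{lem:chain}
\begin{enumerate}
\item The function $\cC(\tau,\cdot)$ has exactly one critical point, which is a nondegenerate minimum and is smooth in $\tau$. The function $\phi$ is smooth, radial and convex. It satisfies $0\le\phi(\tau)\le|\tau|^{2^{J+1}}$, and converges to this upper bound in $C^\infty_{\rm loc}$ as $K\to\infty$.
\item If $M,\eta>0$, $K\ge4M/\eta^2$ and $(3/2)^J\eta\ge M$, then $\phi(\tau)\ge M$ for $|\tau|\ge1+2\eta$.
\item Let $\rho\ge1$ and $\delta'=(3\rho)^J\delta$. If $|z_j|\le\rho$ and $|D_{z_j}\cC(\tau,z)|\le\delta$ for all $j$, then $|D_\tau\cC(\tau,z)-D\phi(\tau)|\le\delta'$ and $\cC(\tau,z)\le\phi(\tau)+J\delta'^2$.
\end{enumerate}
\end{lem}

\begin{lem}\label{lem:ridge}
Let $g(t)=\max_{y\in\RR}(ty-y^2/2-y^4/4)$. The finite sums
\[
G(a)=p(a)-\sum_jc_j\,g(\omega_j\cdot a+t_j),
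\]
with $\deg p\le2$, $c_j>0$, $\omega_j\in\RR^n$ and $t_j\in\RR$, are dense in $C^\infty(\RR^n)$.
\end{lem}

\subsection{Universality of the set of equilibria}

\begin{thm}[Universality]\label{thm:universal}
Let $d\ge2$, and assume that $f$ satisfies {\rm(H)} and is not nondecreasing. Let $B$ be the closed unit ball of $\RR^n$, and let $\Phi\in C^\infty(B)$ satisfy $a\cdot D\Phi(a)>0$ on $\partial B$. For all $\ell\ge2$ and $\eps>0$, there are $L>0$, a positive trigonometric polynomial $m_0$ on $\TT^d_L$, a function $\tilde\Phi\in C^\infty(B)$ and a linear map $\Lambda\colon C(\TT^d_L)\to\RR^n$ such that
\begin{enumerate}
\item $\|m_0-m_*\|_{C^\ell}<\eps$ and $\|\tilde\Phi-\Phi\|_{C^\ell(B)}<\eps$;
\item $(u,m)\mapsto\Lambda m$ is a bijection from the set of all equilibria of \eqref{eq:mfg} with $\lambda=\lambda_*$ onto the set of critical points of $\tilde\Phi$;
\item an equilibrium is stable if and only if $D^2\tilde\Phi(\Lambda m)$ is invertible.
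\end{enumerate}
\end{thm}

\begin{proof}
Extend $\Phi$ smoothly to $\RR^n$, and choose $\eta>0$ such that $a\cdot D\Phi>0$ for $1\le|a|\le1+2\eta$. By Lemma \ref{lem:ridge}, there is a function $G$ with the same property and with $\|G-\Phi\|_{C^\ell(B)}<\eps/3$. Since $|g'(t)|\le|t|$, there is $M$ such that $a\cdot DG\ge-M|a|^2$ for $|a|\ge1$.

Set $\tau(a)=|a|^2/(1+\eta)^2$. In Lemma \ref{lem:chain}(i), take $J$ large and then $K$ large. Since $\phi'$ is nonnegative and nondecreasing on $[0,\infty)$, we obtain $\|\phi\circ\tau\|_{C^\ell(B)}<\eps/3$ and
\[
a\cdot D(\phi\circ\tau)\ge0\ \text{ on }\RR^n,\qquad a\cdot D(\phi\circ\tau)>M|a|^2\ \text{ for }|a|\ge1+2\eta .
\]
Thus all the critical points of $\Phi_1=G+\phi\circ\tau$ lie in the interior of $B$. The polynomial
\[
P(a,y,z)=p(a)+\sum_jc_j\Big(\frac{y_j^2}2+\frac{y_j^4}4-y_j(\omega_j\cdot a+t_j)\Big)+\cC(\tau(a),z)
\]
has a positive definite quartic part, so it is an $N$-quartic for all large $N$. Apply Theorem \ref{thm:quartic} to it, and write $\xi=(y,z,\zeta)$. For each $a$, the function $\xi\mapsto P+q$ has a single critical point $\xi(a)$. This point is nondegenerate, and the critical value is $\Phi_1(a)$. For $N$ large, the graph of $\xi(\cdot)$ over $B$ lies in the interior of $\mathbb B$.

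Fix a thin tube $U=\{(a,\xi):a\in B,\ |\xi-\xi(a)|\le\eta'\}$, and let $\Psi$ be $\delta$-close to $P+q$ in $C^{\ell+1}(\mathbb B)$. Recall that $R$, $q$ and $\mathbb B$ do not depend on $\delta$. For small $\delta$, compactness shows that all the critical points of $\Psi$ lie in the interior of $U$. By the implicit function theorem, the set $\{D_\xi\Psi=0\}\cap U$ is the graph of a smooth map $\tilde\xi$, along which $D^2_\xi\Psi$ is invertible. Moreover $\tilde\xi\to\xi(\cdot)$ in $C^\ell(B)$ as $\delta\to0$.

Set $\tilde\Phi(a)=\Psi(a,\tilde\xi(a))$. Then $\tilde\Phi\to\Phi_1$ in $C^\ell(B)$, and the critical points of $\tilde\Phi$ are the projections of those of $\Psi$. Nondegeneracy is preserved, because $D^2\tilde\Phi$ is the Schur complement of $D^2_\xi\Psi$ in $D^2\Psi$. The map $\Lambda$ is given by Theorem \ref{thm:quartic}(iii).
\end{proof}

For instance, with $n=1$, every odd number is the exact number of equilibria of a game in which all of them are stable. The theorem also shows that the constant $4$ in Proposition \ref{prop:unique} cannot be increased for any of these couplings.

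\subsection{Deciding uniqueness}

In the next two theorems, the dimension $d\ge3$ and the coupling are fixed. We assume that $f$ is a rational function with rational coefficients, which satisfies (H) and is not nondecreasing. Then $m_*$ and $\beta$ are algebraic. An input is a game $(R,\mu)$, where $R$ is written in unary and $\mu$ is a trigonometric polynomial with rational coefficients. Polynomial time therefore allows any power of $L$.

\begin{thm}[Hardness of uniqueness]\label{thm:np}
Deciding whether the game $(R,\mu)$ has more than one equilibrium is NP-hard, even if all the numbers in the input are written in unary.
\end{thm}

\begin{proof}
Consider a graph with edge set $\mathcal E$ and clique number $\omega$, and an integer $j\ge3$ not exceeding the number of vertices. Deciding whether $\omega\ge j$ is NP-hard. Following Nesterov \cite{Ne}, let $a=(x,y)$ and $T(a)=\sum_{\{i,l\}\in\mathcal E}x_ix_ly_{il}$. The Motzkin-Straus theorem \cite{MS} states that the maximum of $\sum_{\mathcal E}x_i^2x_l^2$ on $|x|=1$ is $(1-1/\omega)/2$. Since the maximum of $|x|^2|y|$ on $|a|=1$ is $2/(3\sqrt3)$,
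\[
\max_{|a|=1}T=\tfrac23\tau_0,\qquad\text{where }\tau_0^2=\tfrac16(1-1/\omega).
\]
Let $\nu=\frac16\big(1-\frac1{j-1/2}\big)\ge\frac1{10}$ and $\sigma=1/(12j^2)$, and set
\[
P(a)=\tfrac14|a|^4-T(a)+\tfrac\nu2|a|^2 .
\]
Apply Theorem \ref{thm:quartic} with $N$ polynomial in the size of the graph and $\delta$ a sufficiently high power of $1/N$. Since $P\ge|a|^2/30$ for $|a|\le1/20$, the function $\Psi$ has a local minimum with $|a|<1/20$.

If $\omega<j$, then $\nu-\tau_0^2\ge\sigma$, and
\[
a\cdot DP\ge|a|^2\big((|a|-\tau_0)^2+\nu-\tau_0^2\big)\ge\sigma|a|^2 .
\]
All the critical points of $\Psi$ thus lie in a ball of radius $C\delta/\sigma$. In this ball $\Psi$ is strictly convex, so the equilibrium is unique.

If $\omega\ge j$, then $\tau_0^2-\nu\ge\sigma$. The function $\psi(\tau)=\min_{|a|=\tau}P$ satisfies $\psi'=\tau((\tau-\tau_0)^2+\nu-\tau_0^2)$. Hence $\psi(\tau_0+\sqrt\sigma)\le\psi(\tau_0)-\sigma^{3/2}/5$, while $\psi(2)>1>\psi(\tau_0)$. The minimum of $\Psi$ on $\{\tau_0\le|a|\le2,\ |\zeta|\le1\}$ is therefore interior. As $\tau_0>1/20$, it gives a second equilibrium.
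\end{proof}

\subsection{Computing an equilibrium}

A point $x\in[-1,1]^{n}$ is an \emph{$\eps$-KKT point} of a function $p$ if $\partial_ip(x)\ge-\eps$ whenever $x_i<1$, and $\partial_ip(x)\le\eps$ whenever $x_i>-1$.

\begin{thm}[\cite{FGHS2}]\label{thm:FGHS}
Given a rational quadratic polynomial $p$ and a rational $\eps\in(0,1)$, both written in binary, finding an $\eps$-KKT point of $p$ is CLS-complete.
\end{thm}

The next lemma removes the constraints. It also stores the digits of the solution as angles, by the doubling idea of phase estimation \cite{Ki}.

\begin{lem}\label{lem:kkt}
From $(p,\eps)$ one can compute in polynomial time an integer $N$, a rational $N$-quartic $P$, a rational $\delta\in(0,1)$ and a coordinate projection $\varpi$ with the following property. If $|DP(a)|\le\delta$, then $|\varpi a|_\infty\le3$, and an $\eps$-KKT point of $p$ can be computed in polynomial time from any approximation of $\varpi a$ within $1/100$ in each coordinate.
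\end{lem}

\begin{proof}
Let $M\ge1$ bound the sum of the absolute values of the coefficients of each $\partial_ip$, and let $\eta=\eps/(8M)$. Choose an even $J=O(\log(2M/\eps))$ such that
\[
(1-\eta)^{2^{J+2}}\le\eta\eps/8,\qquad(3/2)^J\eta\ge8M,\qquad\alpha:=2^{-J/2}\le\eta .
\]
Let $K=\max(32M/\eta^2,\,10^6\,49^J)$. With $a=(x,z,w)$, $\varpi a=w$ and $\mathrm i=\sqrt{-1}$, set
\[
P(a)=p(x)+\sum_l\Big(\cC(x_l^2,z^l)+\frac{\eps}{500}\,\cC(1+\mathrm i\alpha x_l,w^l)\Big).
\]
This is an $N$-quartic for some $N$ of polynomial binary length.

The function $b(t)=\phi(t^2)+\frac\eps{500}\phi(1+\mathrm i\alpha t)$ is even and convex. For $|t|\le2$, we have $|1+\mathrm i\alpha t|^{2^{J-1}}\le\exp(1)$, so that $\phi(1+\mathrm i\alpha t)\le55$. Convexity and Lemma \ref{lem:chain}(i)--(ii) give
\[
b'(t)\le\eps/4\ \text{ for }t\le1-2\eta,\qquad b'(t)\ge2Mt\ \text{ for }t\ge1+\eta .
\]
Suppose that $|DP(a)|\le\delta$. Then $|a|\le N^C$ by \eqref{eq:euler}. By Lemma \ref{lem:chain}(iii), we can choose $\delta$ of polynomial length so that, for all $l$,
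\[
|\partial_lp(x)+b'(x_l)|\le\eps/4,\qquad\cC(1+\mathrm i\alpha x_l,w^l)\le\phi(1+\mathrm i\alpha x_l)+1 .
\]
The first inequality, at a coordinate of largest modulus, gives $|x|_\infty\le1+\eta$.

Let $\epsilon_j=|w^l_j-(1+\mathrm i\alpha x_l)^{2^{j-1}}|$. By induction, the second inequality gives $\epsilon_1\le8/\sqrt K$ and $\epsilon_j\le6\epsilon_{j-1}+8/\sqrt K\le1/100$. In particular $|w_j^l|\le3$. Let $\vartheta=\arctan(\alpha x_l)\in[-1/4,1/4]$. The given approximation of $w_j^l$ determines $2^{j-1}\vartheta$ modulo $2\pi$ within $1/20$. By induction on $j$, it determines the real number $2^{j-1}\vartheta$ within $1/20$. Taking $j=J$, we compute $\tilde x$ with $|\tilde x-x|_\infty\le\eta$.

Let $\hat x_l=\operatorname{sign}\tilde x_l$ if $|\tilde x_l|\ge1-3\eta$, and $\hat x_l=\tilde x_l$ otherwise. Then $|\hat x-x|_\infty\le4\eta$. If $\hat x_l<1$, then $x_l\le1-2\eta$, and so $\partial_lp(\hat x)\ge-\eps/2-4M\eta=-\eps$. The other condition is symmetric.
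\end{proof}

By \emph{computing an equilibrium with error $\eps$} we mean computing within $\eps$ the numbers $\av{m\cos(k\cdot x)}$, $|k|^2=R$, for any one equilibrium. An approximation of $m$ in $L^1$ determines these numbers with the same accuracy.

\begin{thm}[Hardness of computing an equilibrium]\label{thm:cls}
Given a game $(R,\mu)$ and $\eps>0$ written in binary, computing an equilibrium with error $\eps$ is CLS-hard.
\end{thm}

\begin{proof}
Apply Theorem \ref{thm:quartic} to the pair $(P,\delta)$ of Lemma \ref{lem:kkt}, increasing $N$ if needed. The game has an equilibrium, since by \eqref{eq:euler} the minimum of $\Psi$ on $\mathbb B$ is interior when $\delta$ is small. Every equilibrium gives a point $a$ with $|DP(a)|\le\delta$, and an error $\kappa/100$ determines each coordinate of $a$ within $1/100$. We conclude by Theorem \ref{thm:FGHS}.
\end{proof}

This reduction uses an exponentially small error. We finally show that a slight dependence of the coupling on $x$ removes this feature. Fix a smooth nondecreasing function $\gamma_0$ on $(0,\infty)$ which vanishes exactly on $[1/2,3/2]$, and such that $f_0(m)=\gamma_0(m)-2\log m-2+2/m$ is constant near $0$ and near $\infty$. Fix also $\psi\in C_c^\infty((0,\infty))$ equal to $1$ on $[1/4,2]$. Consider \eqref{eq:scaled} with $\mu=0$ and with $\hat f(m)$ replaced by
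\begin{equation}\label{eq:xcoupling}
f_0(m)+\psi(m)\sum_{j=0}^3g_j(x)(m-1)^j .
\end{equation}
This corresponds to $\lambda=1$, $m_0\equiv1$ and $L=2\pi\sqrt R$. The coupling is smooth and bounded, so an equilibrium exists by the fixed point argument of \cite[Appendix A]{BLS}.

\begin{thm}[Hardness at polynomial accuracy]\label{thm:fptas}
Let $d\ge3$. Given $R$ and $1/\eps$ written in unary, and rational trigonometric polynomials $g_j$ with $\|g_j\|_{C^2}\le1$, computing an equilibrium for the coupling \eqref{eq:xcoupling} with error $\eps$ is CLS-hard.
\end{thm}

\begin{proof}
Take $P$, $\delta$ and $\varpi\colon\RR^n\to\RR^{n'}$ from Lemma \ref{lem:kkt}, and subtract $P(0)$ from $P$. Take $n+n'$ frequencies from Lemma \ref{lem:freq}, and assume $N\ge R$. We use small parameters $\sigma,t,\eta,1/K,r$, chosen in this order as sufficiently high powers of $\delta/N$.

Write $y=(ta,b/(100n))$ with $a\in\RR^n$ and $b\in\RR^{n'}$. By \eqref{eq:monomial}, there is $G^0(x,\varrho)=\sum_{j=1}^4G_j(x)\varrho^j$, with rational trigonometric coefficients, such that $H^0(e)=\av{G^0(x,e)}$ satisfies
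\[
H^0(e_y)=P(a)+\sigma|b-\varpi a|^2 .
\]
Let $G=G^0+K\chi\varrho^2$ and $H(e)=\av{G(x,e)}$, and define the $g_j$ by $\sum g_j\varrho^j=r\,\partial_\varrho G$.

\emph{Step 1: the equation on $E$.} Consider an equilibrium, and write $m-1=e+\xi$ with $e=\Pi m$. We denote by $o(1)$ any quantity bounded by $(NK/t)^Cr^c$. By Lemma \ref{lem:reversal},
\[
Av+\tfrac1{2R}|Dv|^2=rZ,\qquad A\xi=\tfrac1R\diver(mDv),
\]
where $Z=\nu+\psi(m)\partial_\varrho G(x,m-1)$ and $\nu=\gamma_0(m)/r$. The function $\nu$ has the sign of $m-1$ and vanishes where $|m-1|\le1/2$. Testing the two equations with $m-1$ and $v$ gives
\begin{equation}\label{eq:xid}
\tfrac1{2R}\av{(1+m)|Dv|^2}+r\av{Z(m-1)}=0 .
\end{equation}
Hence $\av{|Dv|^2}/r$, $\av{\nu(m-1)}$ and $\av{|Z|}$ are at most $(NK/t)^C$, and $\|\xi\|=o(1)$.

Steps 1 and 2 of Appendix \ref{app:apriori} apply to any bounded coupling, and they bound a H\"older norm of $m$ by $R^C$. Since $\av{\gamma_0(m)(m-1)}=o(1)$, it follows that $1/4\le m\le2$. By interpolation, $\|\xi\|_{L^\infty}=o(1)$. Test the first equation with $e$ and combine the result with \eqref{eq:xid}:
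\[
\tfrac1{2R}\av{(2m-\xi)|Dv|^2}=-r\av{Z\xi}=r\,o(1).
\]
Thus $\Pi Z=\Pi|Dv|^2/(2Rr)=o(1)$, that is,
\begin{equation}\label{eq:xcrit}
DH(e)+\Pi\nu=o(1).
\end{equation}

\emph{Step 2: the equation on $W$.} Write $e=e_y+w$ with $w\in W^\perp$. We have $\|e\|\le1$ and $\nu e\ge0$. Testing \eqref{eq:xcrit} with $e$ therefore gives $K\|w\|^2\le(N/t)^C$. For $K$ large and then $r$ small, we obtain $\|m-1-e_y\|_{L^\infty}\le\eta$ and
\begin{equation}\label{eq:ab}
\big|DP(a)-2\sigma\varpi^{T}(b-\varpi a)+t\nu'\big|\le\eta,\qquad
\big|2\sigma(b-\varpi a)+\tfrac1{100n}\nu''\big|\le\eta,
\end{equation}
where $(\nu',\nu'')$ is the vector of the numbers $\av{\nu\cos(k_j\cdot x)}$. Since $|y|\le\sqrt2$, we may assume that $\eta(|a|+|b|)\le\sigma$.

\emph{Step 3: conclusion.} Take the scalar products of the two vectors in \eqref{eq:ab} with $a$ and $b$, and add. Since $\nu e_y\ge0$, we get $a\cdot DP(a)\le1$, and so $|a|\le N^C$ by \eqref{eq:euler}. For small $t$, the function $e''=e_{(0,b/(100n))}$ is then within $1/8$ of $m-1$, so that $\nu e''\ge|\nu|/4$. The second scalar product alone gives
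\begin{equation}\label{eq:b}
2\sigma\,b\cdot(b-\varpi a)+\tfrac14\av{|\nu|}\le\sigma .
\end{equation}
As $b\cdot(b-\varpi a)\ge-|a|^2/4$, we have $\av{|\nu|}\le N^C\sigma$. By \eqref{eq:ab}, $|DP(a)|\le N^C\sigma\le\delta$.

Lemma \ref{lem:kkt} now gives $|\varpi a|\le3\sqrt n$, and \eqref{eq:b} gives $|b|\le4\sqrt n$. Hence $|e''|\le1/25$ and $|m-1|<1/2$, so $\nu=0$. By \eqref{eq:ab}, $|b-\varpi a|\le\eta/(2\sigma)\le1/200$. Since $b_j=200n\av{m\cos(k_{n+j}\cdot x)}$, an error $1/(40000n)$ determines each coordinate of $\varpi a$ within $1/100$. We conclude by Lemma \ref{lem:kkt} and Theorem \ref{thm:FGHS}.
\end{proof}

\appendix

\section{Proof of Proposition \ref{prop:apriori}}\label{app:apriori}

\emph{Step 1: $|u|+|\hat f(m)|\le C$.} The maximum principle gives $\min\hat f(m)\le u\le\max\hat f(m)$, which settles the case of a bounded coupling. Otherwise, by (H), $\hat f$ is bounded below and there is $M\ge2$ such that $\hat f(t)=\max_{[0,t]}\hat f$ for $t\ge M$. Let $x_0$ and $x_1$ be maximum points of $u$ and $v$, respectively. Since $2\log m=v-u$, we have $m(x_0)\le m(x_1)$. By \eqref{eq:main} at $x_1$ and \eqref{eq:scaled} at $x_0$,
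\[
\hat f(m(x_1))+2-2\frac{1+\mu(x_1)}{m(x_1)}\le u(x_1)\le u(x_0)\le\hat f(m(x_0)).
\]
This is impossible if $m(x_1)>M$. Hence $u$ and $v$ are bounded above, and so is $m=\exp((v-u)/2)$.

\emph{Step 2: a H\"older bound.} In the variable $\sqrt R\,x$, system \eqref{eq:scaled} has no factor $1/R$. The function $\exp(-u/2)$ is bounded above and away from zero, and it has a bounded Laplacian. The drift $Du$ is therefore bounded in this variable. The De Giorgi-Nash-Moser estimates \cite[Theorems 8.17 and 8.24]{GT} on unit balls give, for some $\alpha>0$ independent of $R$,
\[
\|m\|_{C^{0,\alpha}}\le C(\|m\|_{L^2}+1)\le C\big(\|m\|_{L^\infty}^{1/2}\|m\|_{L^1}^{1/2}+1\big).
\]
Since $\av m=1+\av\mu$, we obtain $\|m\|_{C^{0,\alpha}(\TT^d)}\le R^C$.

\emph{Step 3: uniform smallness.} Test the equations in \eqref{eq:main} with $m-1$ and $v$ respectively, and subtract:
\[
\tfrac1{2R}\av{(1+m)|Dv|^2}+\av{\gamma(m)(m-1)}=\av{\mu\,(u+2\log m+2-2/m)}.
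\]
Since $|\log m|\le m+1/m$, the right side is at most $C\|\mu\|_{L^\infty}(1+\av{1/m})$. By \eqref{eq:gamma} and the definition of $\gamma$,
\[
\gamma(m)(m-1)\ge c\min(|m-1|^4,1),\qquad\gamma(m)(m-1)\ge1/m-C .
\]
For small $\mu$, this yields $\av{\min(|m-1|^4,1)}\le C\|\mu\|_{L^\infty}$. Let $\eta=\min(\|m-1\|_{L^\infty},1)$. By Step 2, $|m-1|\ge\eta/2$ on a ball of radius $(\eta R^{-C})^{1/\alpha}$. Hence $\eta^{4+d/\alpha}\le R^C\|\mu\|_{L^\infty}$.

\emph{Step 4: higher norms.} We now have $1/2\le m\le2$, and $\|u\|_{L^\infty}\le C\|m-1\|_{L^\infty}$ by the maximum principle. A fixed number of Schauder estimates, applied alternately to $\exp(-u/2)$ and $m$, bound $u$ and $m$ in $C^{s+3}$ by $R^C$. Interpolation with Step 3 completes the proof. \qed

\section{Proofs of Lemmata \ref{lem:chain} and \ref{lem:ridge}}\label{app:lemmas}

\begin{proof}[Proof of Lemma \ref{lem:chain}]
(i) Define
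\[
h_1(z)=|z|^4,\qquad\phi_j(\tau)=\min_z\big(K|z-\tau|^2+h_j(z)\big),\qquad h_{j+1}(z)=\phi_j(z^2).
\]
By induction these functions are smooth, radial and convex, with $0\le\phi_j\le h_j\le|\cdot|^{2^{j+1}}$. Indeed, the minimizer is the unique solution of $z+Dh_j(z)/(2K)=\tau$, so it is smooth in $\tau$ and satisfies $|z|\le|\tau|$. Moreover $h_{j+1}$ is a convex nondecreasing function of $|z|^2$. At the minimizer,
\[
D\phi_j(\tau)=2K(\tau-z)=Dh_j(z),
\]
which gives the convergence as $K\to\infty$, again by induction. Now eliminate $z_J,z_{J-1},\dots,z_1$ in this order. Each step is a strongly convex problem. This proves that the critical point is unique and nondegenerate, and that $\phi=\phi_J$.

(ii) If $\cC(\tau,z)<M$, then $|z_1-\tau|$ and all the $|z_j-z_{j-1}^2|$ are less than $\eta/2$. By induction $|z_j|\ge1+(3/2)^j\eta$. Thus $|z_J|^4\ge M$, a contradiction.

(iii) Let $\tau_1=\tau$ and $\tau_j=z_{j-1}^2$. Set $\psi_j=K|\cdot-\tau_j|^2+h_{J+1-j}$ and $\delta_j=|D\psi_j(z_j)|$. By strong convexity,
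\[
|2K(\tau_j-z_j)-D\phi_{J+1-j}(\tau_j)|\le\delta_j,\qquad\psi_j(z_j)-\min\psi_j\le\delta_j^2/(4K).
\]
We have $\delta_J\le\delta$. The first inequality and the chain rule give $\delta_{j-1}\le\delta+2\rho\delta_j$, so $\delta_j\le\delta'$ for all $j$. The case $j=1$ is the first claim. The second follows from $\cC-\phi(\tau)=\sum_j(\psi_j(z_j)-\min\psi_j)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:ridge}]
We adapt the duality argument of Cybenko \cite{Cy} to coefficients of one sign. If the convex cone in the statement is not dense, there is a compactly supported distribution $T\ne0$ which annihilates polynomials of degree at most two and satisfies $T(g(\omega\cdot a+t))\le0$ for all $\omega,t$. Its image $T_\omega$ under $a\mapsto\omega\cdot a$ annihilates quadratic polynomials on $\RR$. Hence $T_\omega=S'''$ for some compactly supported distribution $S$, and $t\mapsto S(g''(\cdot+t))$ is monotone.

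We have $g''(t)=1/(1+3y^2)$, where $y+y^3=t$. So $g''$ and all its derivatives tend to $0$ at $\pm\infty$, and the monotone function vanishes identically. Thus $S(g'''(\cdot+t))=0$ for all $t$. Since $g'''$ is integrable and nonzero, the entire function $\hat S$ vanishes on an interval, and $S=0$. Therefore $T_\omega=0$ for every $\omega$. This gives $\hat T=0$, a contradiction.
\end{proof}

\end{document}
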